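\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathbb M}
\newcommand{\B}{\mathbb B}
\newcommand{\CK}{\mathcal K}
\newcommand{\one}{\mathbf 1}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\bd}{bd}
\DeclareMathOperator{\ext}{ext}

\title[Short proofs for the minimal inradius]{Short proofs for the minimal inradius at given diameter and circumradius in Minkowski spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Abstract}
Brandenberg, Gonz\'alez Merino, and Runge recently determined the Blaschke-Santal\'o diagram of the inradius $r$, diameter $D$, and circumradius $R$ for the $1$-norm in $3$-space. Their key inequality $2(R-r)\le D$ rests on computing the inradii of six families of tetrahedra. We derive it from the diagonal dominance of one $4\times4$ matrix, and we fill the diagram with one explicit family of polytopes. We also give short, self-contained proofs of their two main theorems on the left boundary of the diagram in arbitrary Minkowski spaces.

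\section{Introduction}

Throughout, $n\ge2$ and $\M^n=(\R^n,\norm{\cdot})$ is a \emph{Minkowski space} with unit ball $\B$. The members of the family $\CK^n$ of non-empty compact convex subsets of $\R^n$ are called \emph{convex bodies}. We write $r(K)$, $D(K)$, and $R(K)$ for the \emph{inradius}, \emph{diameter}, and \emph{circumradius} of $K\in\CK^n$ in $\M^n$.

The points $\bigl(r(K)/R(K),\,D(K)/(2R(K))\bigr)$, with $K$ not a singleton, form the \emph{Blaschke-Santal\'o diagram} of $\M^n$. Knowing the diagram amounts to knowing a \emph{complete system of inequalities}, that is, a list of valid inequalities each of whose solutions $(r,D,R)$ comes from a convex body. Santal\'o \cite{Sa} found such a system for the Euclidean plane. Euclidean $3$-space is treated in \cite{BGR25}, and other gauges in \cite{BG}.

In every Minkowski space, the diagram is bounded from above and from the right by
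\begin{equation}\label{eq:known}
D(K)\le 2R(K)\qquad\text{and}\qquad r(K)+R(K)\le D(K),
\end{equation}
the latter being the \emph{concentricity inequality} \cite{CP}. Its lowest level is given by the \emph{Jung constant} $j(\M^n)$, the maximum of $R(K)/D(K)$, which is at most $n/(n+1)$ by a theorem of Bohnenblust \cite{Bo}. The difficult part is the left boundary, where $r$ has to be minimized for given $D$ and $R$. Brandenberg, Gonz\'alez Merino, and Runge proved three main theorems about it \cite[Theorems 1.1--1.3]{BGR26}, and our purpose is to give simpler proofs of all three.

The first one deals with \emph{subdimensional} bodies, those with $r(K)=0$.

\begin{theorem}\label{thm:flat}
The identity $D(K)=2R(K)$ holds for all subdimensional $K\in\CK^n$ exactly in the following cases:
\begin{enumerate}[i)]
\item $n=2$, or $\B$ is a parallelotope;
\item $n=3$ and $\B$ is a cross-polytope.
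\end{enumerate}
\end{theorem}

In \cite{BGR26}, necessity is deduced from the classification of bodies with the $(3.2)$- and $(4.2)$-intersection properties \cite{Ha,HL}, and case ii) is checked by a case analysis. We replace the classification by one short lemma, applied to the vertices and then to the edges of $\B$. Case ii) is the instance $r=0$ of the next theorem, which is the central one.

\begin{theorem}\label{thm:cross}
If the unit ball of $\M^3$ is a cross-polytope, then every $K\in\CK^3$ satisfies
\[
D(K)\le2R(K),\qquad r(K)+R(K)\le D(K),\qquad 2\bigl(R(K)-r(K)\bigr)\le D(K),
\]
and this system of inequalities is complete.
\end{theorem}

The proof in \cite{BGR26} passes to four points where $K$ touches its circumsphere and confines each of them to a triangle. The quasiconcavity theorem of \cite{BGR25} then moves the points to corners of the triangles. This leaves six configurations, whose inradii are verified in an appendix. We start from the same four points but do not move them. In suitable coordinates they give a diagonally dominant matrix, and the standard bound for the inverse of such a matrix (cf.\ \cite{Va}) yields an inscribed ball of the required radius.

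For $D\in[1/j(\M^n),2]$ put
\[
r_D:=\min\{r(K):K\in\CK^n,\ R(K)=1,\ D(K)=D\}.
\]
The points $(r_D,D/2)$ are the \emph{left-most points} of the diagram.

\begin{theorem}\label{thm:left}
The following hold in every Minkowski space $\M^n$.
\begin{enumerate}[i)]
\item For each $D\in[1/j(\M^n),2]$, the minimum defining $r_D$ is attained by a simplex or by a subdimensional body.
\item If $1/j(\M^n)\le D_1<D_2\le2$, then $r_{D_2}\le r_{D_1}$.
\end{enumerate}
\end{theorem}

As in \cite[Lemma 5.4]{BGR26}, we deform a simplex until it has the desired diameter. There, one vertex travels on the unit sphere, along a path whose existence follows from quasiconcavity and a topological argument. We use a line segment in the space of linear maps instead, and this works for every convex body.

Section \ref{sec:prelim} lists the few standard facts we need. Theorems \ref{thm:flat} and \ref{thm:left} are proved in Sections \ref{sec:flat} and \ref{sec:left}. Section \ref{sec:cross} contains the proof of Theorem \ref{thm:cross} and does not depend on those two sections. No result of \cite{BGR25} or \cite{BGR26} is used.

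\section{Preliminaries}\label{sec:prelim}

We denote the convex hull, the boundary, and the set of extreme points by $\conv$, $\bd$, and $\ext$. For $K,C\in\CK^n$ with $C$ full-dimensional, let
\[
R(K,C):=\min\{\rho\ge0:K\subset c+\rho C\text{ for some }c\in\R^n\}.
\]
Thus $R(K)=R(K,\B)$, and $r(K)=1/R(\B,K)$ if $K$ is full-dimensional. Applying the same non-singular linear map to $K$ and $C$ does not change $R(K,C)$. The functionals $r,D,R$ are translation invariant, monotone, homogeneous of degree $1$, and continuous in the Hausdorff metric.

Both inequalities in \eqref{eq:known} are elementary. The first is the triangle inequality. For the second, let $c+r(K)\B\subset K$ and $x\in K$. This ball contains a point at distance $\norm{x-c}+r(K)$ from $x$, so $K\subset c+(D(K)-r(K))\B$.

The next statement is a well-known form of Helly's theorem.

\begin{proposition}\label{prop:helly}
Every $K\in\CK^n$ contains a convex hull $S$ of at most $n+1$ points with $R(S)=R(K)$.
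\end{proposition}

\begin{proof}
By compactness, there is such a convex hull $S\subset K$ of largest circumradius. Any $n+1$ of the balls $x+R(S)\B$, $x\in K$, have a common point. By Helly's theorem all of them have a common point $c$, and then $K\subset c+R(S)\B$.
\end{proof}

A convex function $\R^n\to\R$ has a subgradient at every point, and on a dense set of points the subgradient is unique \cite[Theorems 23.4, 25.1, and 25.5]{Ro}. A \emph{normal} at $x\in\bd(\B)$ is a vector $a$ with $a^\top x=1=\max_{y\in\B}a^\top y$, and $x$ is \emph{smooth} if it has only one normal. Since the normals at $x$ are the subgradients of the norm at $x$, the smooth points are dense in $\bd(\B)$.

Let $N=-N$ be the set of normals at smooth points. For a polytope, these are the facet normals. The set $N$ always spans $\R^n$: if $\norm z=1$ and $x$ is a smooth point with normal $a$ and $\norm{x-z}<1$, then $a^\top z\ge1-\norm{x-z}>0$.

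\section{The diameter of subdimensional bodies}\label{sec:flat}

We test the identity $D=2R$ on two antipodal points together with some smooth points pushed slightly out of $\B$. Smooth points are used for a similar purpose in \cite[Section 3]{BG}.

\begin{lemma}\label{lem:test}
Assume that $D(S)=2R(S)$ for every convex hull $S$ of at most $k+2$ points. Let $p\in\bd(\B)$ and $a^1,\dots,a^k\in N$ satisfy $|(a^i)^\top p|<1$ and $a^i\ne-a^j$ for all $i,j$. Then there is $c\in\R^n$ with $p\pm c\in\B$ and $(a^i)^\top c>0$ for all $i$.
\end{lemma}

\begin{proof}
Let $x^i$ be a smooth point with normal $a^i$. If $y\in\B$ and $\norm{x^i-y}=2$, then a normal at $(x^i-y)/2$ is a normal at both $x^i$ and $-y$. It therefore equals $a^i$, and $-a^i$ is a normal at $y$. The assumptions exclude this for $y=\pm p$ and for $y=x^j$. Hence $\norm{x^i\pm p}<2$ and $\norm{x^i-x^j}<2$ for all $i,j$.

For $\lambda>1$ close to $1$, the body $\conv\{p,-p,\lambda x^1,\dots,\lambda x^k\}$ thus has diameter $2$, so it lies in some $c+\B$. From $\pm p\in c+\B$ we get $p\pm c\in\B$. From $\lambda x^i\in c+\B$ we get $(a^i)^\top c\ge\lambda-1>0$.
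\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:flat}]
For $n=2$, subdimensional bodies are points or segments and satisfy $D=2R$. If $\B$ is a parallelotope, we may take $\B=[-1,1]^n$. The smallest axis-parallel box containing $K$ then has sides of length at most $D(K)$, so $2R(K)\le D(K)$. In case ii), put $r(K)=0$ in Theorem \ref{thm:cross}.

Conversely, let $n\ge3$ and let all subdimensional bodies satisfy $D=2R$. Then Lemma \ref{lem:test} applies with $k=1$. For an extreme point $p$ of $\B$, the condition $p\pm c\in\B$ forces $c=0$, and therefore
\begin{equation}\label{eq:vertex}
|a^\top p|=1\qquad\text{for all }a\in N\text{ and }p\in\ext(\B).
\end{equation}
(This property of bodies with the $(3.2)$-intersection property goes back to Hanner \cite{Ha}.) Using $n$ linearly independent members of $N$ as coordinate functions, we obtain $\ext(\B)\subset\{-1,1\}^n$. In particular, $\B$ is a polytope. If $n=3$, it is the convex hull of three or four pairs of opposite vertices of a cube, hence a cross-polytope or a parallelotope.

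If $n\ge4$, the lemma also applies with $k=2$. Let $[p-e,p+e]$ be an edge of $\B$. Suppose that two different $a,b\in N$ satisfy $a^\top e>0$ and $b^\top e>0$. By \eqref{eq:vertex} for the endpoints of the edge, $a^\top p=b^\top p=0$. The lemma, applied to $a$ and $-b$, gives $c$ with $p\pm c\in\B$ and $a^\top c>0>b^\top c$. Since the edge is a face of $\B$, it contains $p\pm c$. So $c$ is a multiple of $e$, and $a^\top c$ and $b^\top c$ cannot have opposite signs, a contradiction.

Consequently, for each edge at most one pair $\pm a\in N$ is not orthogonal to it. Choose $n$ edges with linearly independent directions. No $a\in N$ is orthogonal to all of them, so $\B$ has at most $n$ pairs of opposite facets and is a parallelotope.
\end{proof}

\section{Properties of the left-most points}\label{sec:left}

The following lemma uses that containment radii are convex along linear deformations, an idea familiar from the linear parameter systems of Rogers and Shephard \cite{RS}. We deform by rank-one perturbations of the identity because their inverses have the same form. This lets us control the inradius and the circumradius together.

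\begin{lemma}\label{lem:deform}
Let $K\in\CK^n$ with $R(K)=1$, and let $D\in[D(K),2]$. Then there is a linear map $A$, possibly singular, such that $R(AK)=1$, $D(AK)=D$, and $r(AK)\le r(K)$.
\end{lemma}

\begin{proof}
We find a continuous path of linear maps, starting at the identity $I$, along which the image of $K$ is never a singleton, always satisfies $r/R\le r(K)$, and ends as a segment. Since segments have $D/R=2$, the intermediate value theorem and a rescaling then give $A$.

If $K$ is subdimensional, take different points $x,y\in K$ and a linear projection $P$ onto the line spanned by $x-y$. The maps $(1-\tau)I+\tau P$, $\tau\in[0,1]$, fix $x-y$ and keep $K$ subdimensional, so they form such a path.

Now let $K$ be full-dimensional. Fix $w\ne0$, write $T_v:=I+vw^\top$ for $v\in\R^n$, and put
\[
\varphi(v):=R(T_vK,\B),\qquad\psi(v):=R(T_v\B,K).
\]
Both functions are convex, because $T_{(1-\lambda)v+\lambda v'}X\subset(1-\lambda)T_vX+\lambda T_{v'}X$ for every set $X$ and $\lambda\in[0,1]$. Let $g$ and $h$ be subgradients of $\varphi$ and $\psi$ at $0$. As $n\ge2$, there is $v\ne0$ with $g^\top v=0$, and after a change of sign $h^\top v\le0$. Whenever $t\ge0$ and $\det T_{tv}=1+tw^\top v>0$, we have $T_{tv}^{-1}=T_{-sv}$ with $s=t/(1+tw^\top v)\ge0$. Hence
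\begin{equation}\label{eq:deform}
R(T_{tv}K)=\varphi(tv)\ge\varphi(0)=1,\qquad
\frac1{r(T_{tv}K)}=\psi(-sv)\ge\psi(0)=\frac1{r(K)}.
\end{equation}

Follow the maps $(1-\tau)I+\tau vw^\top$, $\tau\in[0,1]$, up to the first singular one, which exists since $vw^\top$ is singular. All earlier maps are positive multiples of some $T_{tv}$ with $t\ge0$ and positive determinant, so \eqref{eq:deform} gives $r/R\le r(K)$ for the images of $K$. The singular map is non-zero, so its image of $K$ is subdimensional and not a singleton. From there we continue as in the first case.
\end{proof}

Applied to a body attaining the Jung constant, the lemma shows that the set in the definition of $r_D$ is non-empty. The minimum exists by Blaschke's selection theorem.

\begin{proof}[Proof of Theorem \ref{thm:left}]
Let $1/j(\M^n)\le D_1\le D_2\le2$, let $K$ attain $r_{D_1}$, and take $S\subset K$ as in Proposition \ref{prop:helly}. Then $R(S)=1$, $D(S)\le D_2$, and $r(S)\le r_{D_1}$. Lemma \ref{lem:deform} yields $A$ with $R(AS)=1$, $D(AS)=D_2$, and
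\[
r_{D_2}\le r(AS)\le r_{D_1}.
\]
This proves ii). As a convex hull of at most $n+1$ points, $AS$ is a simplex or subdimensional, so the choice $D_1=D_2$ proves i).
\end{proof}

\section{The diagram of the 3-dimensional cross-polytope}\label{sec:cross}

Let $\one:=(1,1,1,1)^\top$ and $H:=\{x\in\R^4:\one^\top x=0\}$. The map
\[
z\mapsto(z_1+z_2+z_3,\ z_1-z_2-z_3,\ -z_1+z_2-z_3,\ -z_1-z_2+z_3)^\top
\]
is an isometry from $(\R^3,\norm\cdot_1)$ onto $(H,\norm\cdot_\infty)$. We may therefore work in $H$, with $\B=H\cap[-1,1]^4$. For a convex body $K\subset H$ let $\alpha_i:=\max_{x\in K}x_i$ and $\beta_i:=\min_{x\in K}x_i$.

\begin{lemma}\label{lem:box}
Every convex body $K\subset H$ satisfies
\[
D(K)=\max_i(\alpha_i-\beta_i),\qquad
R(K)=\max\Bigl\{\frac{D(K)}2,\ \frac14\sum_i\alpha_i,\ -\frac14\sum_i\beta_i\Bigr\}.
\]
\end{lemma}

\begin{proof}
The first formula is immediate. For $c\in H$, the inclusion $K\subset c+\rho\B$ means that $c$ lies in the box $\prod_i[\alpha_i-\rho,\beta_i+\rho]$. This box is non-empty if and only if $2\rho\ge D(K)$. In that case it meets $H$ if and only if $\sum_i\alpha_i-4\rho\le0\le\sum_i\beta_i+4\rho$.
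\end{proof}

To inscribe a ball, we bound the variation of the barycentric coordinates on it. This is a standard way to determine the inradius of a simplex, see e.g.\ \cite{Ne}.

\begin{theorem}\label{thm:ineq}
Every convex body $K\subset H$ satisfies $r(K)\ge R(K)-D(K)/2$.
\end{theorem}

\begin{proof}
Write $R=R(K)$, $D=D(K)$, and $\rho:=R-D/2$. We may assume $\rho>0$, and hence $D>0$. By Lemma \ref{lem:box}, after replacing $K$ by $-K$ if necessary, $\sum_i\alpha_i=4R$. Translating $K$ by the vector $(R-\alpha_i)_i\in H$, we achieve $\alpha_i=R$ and thus $\beta_i\ge R-D$ for all $i$.

Choose $p^1,\dots,p^4\in K$ with $p^j_j=R$, and let $M$ be the matrix with columns $p^j+(D-R)\one$. Its entries are non-negative, its diagonal entries equal $D$, and each column has sum $4(D-R)$. So the off-diagonal entries of each column add up to $3D-4R=D-4\rho$, and
\[
\norm{My}_1\ge\norm{Dy}_1-\norm{(M-DI)y}_1\ge4\rho\norm y_1\qquad\text{for all }y\in\R^4.
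\]
Thus $M$ is invertible, and each of the four columns of $M^{-1}$ has $1$-norm at most $1/(4\rho)$. In total, $\rho\sum_{i,j}|(M^{-1})_{ij}|\le1$. We can therefore choose $\lambda_1,\dots,\lambda_4$ with
\[
\lambda_i\ge\rho\sum_j|(M^{-1})_{ij}|\qquad\text{and}\qquad\sum_i\lambda_i=1.
\]
Put $c:=\sum_i\lambda_ip^i$.

Let $x\in\rho\B$ and $y:=M^{-1}x$. Then $|y_i|\le\lambda_i$ for all $i$. The columns of $M$ have the same positive sum and $\one^\top My=0$, so $\sum_iy_i=0$. This gives $x=My=\sum_iy_ip^i$, and
\[
c+x=\sum_i(\lambda_i+y_i)\,p^i
\]
is a convex combination of points of $K$. Hence $c+\rho\B\subset K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cross}]
The inequalities are \eqref{eq:known} and Theorem \ref{thm:ineq}. For completeness of the system, let $(r,D,R)$ be any solution and put $\rho:=R-D/2$. Then $0\le\rho\le r\le D-R\le R$. Consider
\[
K:=\{x\in H:\ R-D\le x_i\le R\text{ for all }i,\ \ |x_1+x_2|\le2r\}.
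\]
This polytope contains $(R,\,R-D,\,-\rho,\,-\rho)^\top$. It is invariant under exchanging $x_1$ with $x_2$, and under exchanging $(x_1,x_2)$ with $(x_3,x_4)$. Hence $\alpha_i=R$ and $\beta_i=R-D$ for all $i$, and Lemma \ref{lem:box} gives $D(K)=D$ and $R(K)=R$. Moreover, $r\B\subset K$. No larger ball fits into the slab $|x_1+x_2|\le2r$, because $\pm(1,1,-1,-1)^\top\in\B$. So $r(K)=r$.
\end{proof}

\begin{remark}
The argument is not tied to dimension $3$. Take $H=\{x\in\R^{n+1}:\sum_ix_i=0\}$ with the maximum norm. Lemma \ref{lem:box} holds with $n+1$ in place of $4$. If $D<2R$, the matrix $M$ is built as before, and the off-diagonal entries of each column add up to $D-(n+1)\rho$, where now $\rho:=R-\frac{n-1}{n+1}D$. The same proof gives
\[
R(K)-r(K)\le\frac{n-1}{n+1}\,D(K)\qquad\text{whenever }D(K)<2R(K).
\]
For $n\ge3$ the restriction can be dropped, since $\frac{n-1}{n+1}\ge\frac12$. For $n=2$ the unit ball is a regular hexagon, and $D(K)<2R(K)$ implies $r(K)>R(K)/3$. This improves the bound $R(K)/4$ of \cite[Theorem 1.4]{BG}.
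\end{remark}

\end{document}
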